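\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}

\numberwithin{equation}{section}

\begin{document}
\title{Glueing silting objects by a change of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Vit\'oria and Yang constructed the silting object of a co-t-structure glued along a recollement and, for algebras of finite global dimension, determined when it is tilting. We deduce both theorems from one elementary lemma on generators of the two halves of the glued co-t-structure. The argument needs no octahedral diagram, no glueing theorem for torsion pairs and no Serre functor. In particular, the tilting criterion holds for every recollement of triangulated categories.
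\end{abstract}
\maketitle

\section{Introduction}

A recollement, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, presents a triangulated category $\Dcal$ as being built from two others, $\Xcal$ and $\Ycal$. Structures on the two pieces can often be assembled into a structure on $\Dcal$. This is so for t-structures \cite{BBD} and, by \cite[theorem 8.2.3]{Bo10}, for the co-t-structures of Bondarko \cite{Bo10} and Pauksztello \cite{Pa}.

Silting objects go back to Keller and Vossieck \cite{KV}. Each of them generates a bounded co-t-structure, from which it can be recovered up to equivalence \cite{MSSS}. One may therefore ask for a silting object that generates a glued co-t-structure. Liu, Vit\'oria and Yang answered this question by the following theorem, of which we give a simpler proof.

\medskip
\noindent\textbf{Theorem} (\cite[theorem 3.1]{LVY}; theorem \ref{silting} below).
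\textit{Consider a recollement of $\Dcal$ by $\Xcal$ and $\Ycal$ as in \eqref{recollement}, and silting objects $X\in\Xcal$ and $Y\in\Ycal$. Choose any truncation $\beta_{\geq 1}i^!j_!X\to i^!j_!X$ for the co-t-structure of $Y$, and complete its adjoint to a triangle
\[
i_*\beta_{\geq 1}i^!j_!X\lra j_!X\lra K_X\lra (i_*\beta_{\geq 1}i^!j_!X)[1].
\]
Then $Z=i_*Y\oplus K_X$ is silting, and its co-t-structure is the one glued from those of $X$ and $Y$.}
\medskip

The proof in \cite{LVY} starts from Bondarko's glueing theorem. It constructs a second triangle for $K_X$ by the octahedral axiom, deduces that $Z$ is a generator lying in the glued co-heart, and leaves the identification of the two co-t-structures to the general correspondence with silting objects. We use only the triangle above and the two triangles of the recollement. Lemma \ref{generators} says that either half of the glued pair is generated by $i_*Y$ together with \emph{any} lift of $X$ lying in that half. Applying $j^*$, $i^*$ and $i^!$ to the triangle above shows that $K_X$ is such a lift for both halves. That the glued pair is a bounded co-t-structure is then a consequence, and not an ingredient, of the proof.

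The objects $j_!X$ and $j_*X$ are also lifts of $X$, each lying in one of the halves. The same lemma therefore allows us to exchange $K_X$ for them. This gives the second main theorem of \cite{LVY}, with no hypothesis on the categories.

\medskip
\noindent\textbf{Theorem} (Theorem \ref{tilting}).
\textit{Suppose, moreover, that $X$ and $Y$ are tilting, and put $G=i^*j_*X$. Then $Z$ is tilting precisely when
\begin{enumerate}
\item[(a)] $\Hom_\Ycal(Y,G[k])=0$ for $k<-1$,
\item[(b)] $\Hom_\Ycal(G,Y[k])=0$ for $k<0$, and
\item[(c)] $\Hom_\Ycal(G,G[k])=0$ for $k<-1$.
\end{enumerate}}
\medskip

In \cite[theorem 4.5]{LVY} this is proved for bounded derived categories of finite dimensional algebras of finite global dimension. The proof there reflects the recollement by means of a Serre functor \cite{Jo}, glues t-structures along the reflection, and uses the bijections of Koenig and Yang \cite{KY} and Rickard's theorem \cite{Ri}. None of these is needed here.

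Parts of our argument have precedents. For the lifts $j_!X$ and $j_*X$, lemma \ref{generators} amounts to Bondarko's description of the glued halves as envelopes \cite[proposition 1.3.3]{Bo13}. Studying a lift through its images under $i^*$ and $i^!$ is the method of \cite[section 1.4]{BBD}, used for co-t-structures by Wildeshaus \cite[section 2]{Wi}. The three properties of $K_X$ that we check are recorded, after the main theorem, in \cite[proposition 3.6]{LVY}, and are verified in the same way for a particular cone in the proof of \cite[proposition 4.9]{LVY}. What we add is the freedom to choose the lift, and the derivation of both theorems from it.

Other ways of lifting or glueing silting objects include silting reduction (\cite[theorem 2.37]{AI}, \cite{IY}), the glueing of partial silting sets through t-structures by Saor\'in and Zvonareva \cite{SZ}, and Bonometti's construction in well generated categories \cite{Bon}, which builds on the construction of tilting objects in \cite{AKL}. We use none of these results.

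Section 2 fixes notation and recalls the one result that we quote, which is already needed to state the theorems. Section 3 contains the lemma and the proof of the first theorem. Section 4 contains the proof of the second, and an extension of it to arbitrary silting objects $X$ and $Y$.

\section{Preliminaries}

The letters $\Dcal$, $\Tcal$, $\Xcal$ and $\Ycal$ stand for arbitrary triangulated categories. Subcategories are full and closed under isomorphisms.

\subsection{Recollements}
A \textbf{recollement} consists of triangle functors
\begin{equation}\label{recollement}
\xymatrix@C=3pc{\Ycal\ar[r]^{i_*}&\Dcal\ar@<3ex>[l]_{i^!}\ar@<-3ex>[l]_{i^*}\ar[r]^{j^*}&\Xcal\ar@<3ex>[l]_{j_*}\ar@<-3ex>[l]_{j_!}}
\end{equation}
forming adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$, subject to the following conditions. The functors $i_*$, $j_!$ and $j_*$ are fully faithful, so that units and counits give isomorphisms
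\[
i^*i_*\cong \mathrm{id}_\Ycal\cong i^!i_*,\qquad j^*j_!\cong\mathrm{id}_\Xcal\cong j^*j_*.
\]
The composites $j^*i_*$, $i^*j_!$ and $i^!j_*$ vanish. Finally, for every $D\in\Dcal$, the units and counits fit into triangles
\begin{gather}
j_!j^*D\lra D\lra i_*i^*D\lra j_!j^*D[1],\label{T1}\\
i_*i^!D\lra D\lra j_*j^*D\lra i_*i^!D[1].\label{T2}
\end{gather}

\subsection{Co-t-structures}
Let $\Tcal_{\geq0}$ and $\Tcal_{\leq0}$ be additive subcategories of $\Tcal$ closed under direct summands, and write $\Tcal_{\geq n}=\Tcal_{\geq0}[-n]$ and $\Tcal_{\leq n}=\Tcal_{\leq0}[-n]$. They form a \textbf{co-t-structure} if $\Tcal_{\geq1}\subseteq\Tcal_{\geq0}$, $\Tcal_{\leq-1}\subseteq\Tcal_{\leq0}$, $\Hom_\Tcal(\Tcal_{\geq0},\Tcal_{\leq-1})=0$, and every $T\in\Tcal$ admits a \textbf{truncation triangle}
\[
\beta_{\geq1}T\lra T\lra\beta_{\leq0}T\lra(\beta_{\geq1}T)[1]
\]
with $\beta_{\geq1}T\in\Tcal_{\geq1}$ and $\beta_{\leq0}T\in\Tcal_{\leq0}$. This triangle is in general not unique. The \textbf{co-heart} is $\Tcal_{\geq0}\cap\Tcal_{\leq0}$. The co-t-structure is \textbf{bounded} if each object lies in some $\Tcal_{\geq m}\cap\Tcal_{\leq n}$.

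Given a recollement \eqref{recollement} and co-t-structures in $\Xcal$ and $\Ycal$, the \textbf{glued} (or induced) pair in $\Dcal$ is
\begin{equation}\label{glued}
\begin{aligned}
\Dcal_{\geq0}&=\{D\in\Dcal: j^*D\in\Xcal_{\geq0},\ i^*D\in\Ycal_{\geq0}\},\\
\Dcal_{\leq0}&=\{D\in\Dcal: j^*D\in\Xcal_{\leq0},\ i^!D\in\Ycal_{\leq0}\}.
\end{aligned}
\end{equation}
We will not assume that this pair is a co-t-structure.

\subsection{Correspondence with silting objects}
For $M\in\Tcal$, consider the subcategories of $\Tcal$ that contain $M$ and are closed under extensions (hence under finite direct sums) and direct summands. Among them, let
\begin{itemize}
\item $\gen{M}_{\geq0}$ be the smallest one closed under $[-1]$;
\item $\gen{M}_{\leq0}$ be the smallest one closed under $[1]$;
\item $\thick(M)$ be the smallest one closed under both.
\end{itemize}
All of these closure properties pass to preimages under a triangle functor $F$. Hence
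\begin{equation}\label{functor}
F\gen{M}_{\geq0}\subseteq\gen{FM}_{\geq0},\qquad
F\gen{M}_{\leq0}\subseteq\gen{FM}_{\leq0},\qquad
F\thick(M)\subseteq\thick(FM).
\end{equation}

One calls $M$ \textbf{silting} if $\thick(M)=\Tcal$ and $\Hom_\Tcal(M,M[k])=0$ for $k>0$, and \textbf{tilting} if, moreover, this vanishing holds for $k<0$. Two silting objects are \textbf{equivalent} if they have the same closure $\add(M)$ under finite direct sums and direct summands.

\begin{theorem}[{\cite[corollary 5.9]{MSSS}; see also \cite[section 2]{IY}}]\label{associated}
If $M$ is silting in $\Tcal$, then $(\gen{M}_{\geq0},\gen{M}_{\leq0})$ is a bounded co-t-structure with co-heart $\add(M)$.
\end{theorem}

This is, by definition, the co-t-structure \textbf{associated} with $M$.

\section{Glueing of silting objects}

From now on we fix a recollement \eqref{recollement} and silting objects $X\in\Xcal$ and $Y\in\Ycal$. We equip $\Xcal$ and $\Ycal$ with the associated co-t-structures, and $\Dcal$ with the glued pair \eqref{glued}.

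\begin{lemma}\label{generators}
Let $L\in\Dcal$ be a lift of $X$, that is, an object with $j^*L\cong X$.
\begin{enumerate}
\item If $i^*L\in\Ycal_{\geq0}$, then $\Dcal_{\geq0}=\gen{i_*Y\oplus L}_{\geq0}$.
\item If $i^!L\in\Ycal_{\leq0}$, then $\Dcal_{\leq0}=\gen{i_*Y\oplus L}_{\leq0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\Ccal=\gen{i_*Y\oplus L}_{\geq0}$. The subcategory $\Dcal_{\geq0}$ contains $i_*Y$ and $L$, and it inherits from $\Xcal_{\geq0}$ and $\Ycal_{\geq0}$ closure under extensions, summands and $[-1]$. So $\Ccal\subseteq\Dcal_{\geq0}$.

Conversely, $\Ccal$ contains $i_*\Ycal_{\geq0}$ by \eqref{functor}. Rotating \eqref{T1} for $D=L$ exhibits $j_!X$ as an extension of $L$ by $i_*i^*L[-1]$. Thus $\Ccal$ contains $j_!X$, and hence $j_!\Xcal_{\geq0}$ by \eqref{functor}. By \eqref{T1}, it then contains every $D\in\Dcal_{\geq0}$.

(2) Repeat the argument with $\leq$, $[1]$, $i^!$, $j_*$ and \eqref{T2} in place of $\geq$, $[-1]$, $i^*$, $j_!$ and \eqref{T1}. This time $j_*X$ is an extension of $i_*i^!L[1]$ by $L$.
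\end{proof}

Choose a truncation triangle in $\Ycal$,
\begin{equation}\label{truncation}
A\overset{a}{\lra}i^!j_!X\lra B\lra A[1],
\end{equation}
where $A=\beta_{\geq1}i^!j_!X\in\Ycal_{\geq1}$ and $B=\beta_{\leq0}i^!j_!X\in\Ycal_{\leq0}$. Let $u\colon i_*A\to j_!X$ be adjoint to $a$; in other words, $i^!u$ becomes $a$ under the unit $A\cong i^!i_*A$. As in \cite[theorem 3.1 and remark 3.2]{LVY}, define $K_X$ by a triangle
\begin{equation}\label{K}
i_*A\overset{u}{\lra}j_!X\lra K_X\lra i_*A[1].
\end{equation}

\begin{theorem}\label{silting}
The object $Z=i_*Y\oplus K_X$ is silting in $\Dcal$, and its associated co-t-structure is $(\Dcal_{\geq0},\Dcal_{\leq0})$.
\end{theorem}

\begin{proof}
In \eqref{K}, the functor $j^*$ kills the first term, $i^*$ kills the second, and $i^!$ turns $u$ into $a$. Therefore
\[
j^*K_X\cong X,\qquad i^*K_X\cong A[1]\in\Ycal_{\geq0},\qquad i^!K_X\cong B\in\Ycal_{\leq0},
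\]
and lemma \ref{generators} gives $(\Dcal_{\geq0},\Dcal_{\leq0})=(\gen{Z}_{\geq0},\gen{Z}_{\leq0})$.

It remains to see that $Z$ is silting. By adjunction, the triangle \eqref{T1} for $D=Z$ gives an exact sequence
\[
\Hom_\Ycal(i^*Z,i^!Z[k])\lra\Hom_\Dcal(Z,Z[k])\lra\Hom_\Xcal(X,X[k]).
\]
Its outer terms vanish for $k>0$, since $i^*Z\in\Ycal_{\geq0}$, $i^!Z\in\Ycal_{\leq0}$ and $X$ is silting. Lastly, $\thick(Z)$ contains $i_*\Ycal$ by \eqref{functor}, hence $j_!X$ by \eqref{K}, hence $j_!\Xcal$ by \eqref{functor}, and hence all of $\Dcal$ by \eqref{T1}.
\end{proof}

\begin{remark}
Theorem \ref{associated}, applied to $Z$, now shows that the glued pair is a bounded co-t-structure with co-heart $\add(Z)$. In particular, up to equivalence, $Z$ does not depend on the choice of \eqref{truncation}.
\end{remark}

\section{Glueing of tilting objects}

We keep the notation of section 3. The first step is to remove $K_X$, and with it the truncation, from the question of whether $Z$ is tilting.

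\begin{proposition}\label{exchange}
The silting object $Z$ is tilting if and only if
\[
\Hom_\Dcal\bigl(i_*Y\oplus j_*X,\,(i_*Y\oplus j_!X)[k]\bigr)=0\quad\text{for all }k<0.
\]
\end{proposition}

\begin{proof}
Consider the condition that $\Hom_\Dcal(M,N[k])=0$ for all $k<0$. For fixed $N$, the objects $M$ satisfying it are closed under extensions, summands and $[1]$. For fixed $M$, the objects $N$ satisfying it are closed under extensions, summands and $[-1]$. So the condition depends only on $\gen{M}_{\leq0}$ and $\gen{N}_{\geq0}$. Since $i^!j_*X=0=i^*j_!X$, theorem \ref{silting} and lemma \ref{generators} give
\[
\gen{Z}_{\leq0}=\Dcal_{\leq0}=\gen{i_*Y\oplus j_*X}_{\leq0},\qquad
\gen{Z}_{\geq0}=\Dcal_{\geq0}=\gen{i_*Y\oplus j_!X}_{\geq0}.
\]
Hence the condition holds for $M=N=Z$ if and only if it holds for $M=i_*Y\oplus j_*X$ and $N=i_*Y\oplus j_!X$.
\end{proof}

\begin{theorem}\label{tilting}
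Suppose that $X$ and $Y$ are tilting, and put $G=i^*j_*X$. Then $Z$ is tilting precisely when
\begin{enumerate}
\item[(a)] $\Hom_\Ycal(Y,G[k])=0$ for $k<-1$,
\item[(b)] $\Hom_\Ycal(G,Y[k])=0$ for $k<0$, and
\item[(c)] $\Hom_\Ycal(G,G[k])=0$ for $k<-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $D=j_*X$, the triangle \eqref{T1} reads
\[
j_!X\lra j_*X\lra i_*G\lra j_!X[1].
\]
Applying $i^!$ to it gives $i^!j_!X\cong G[-1]$. Applying $\Hom_\Dcal(j_*X,-)$ gives a long exact sequence
\begin{multline}\label{les}
\Hom_\Xcal(X,X[k-1])\xrightarrow{\varphi_{k-1}}\Hom_\Ycal(G,G[k-1])\lra\Hom_\Dcal(j_*X,j_!X[k])\\
\lra\Hom_\Xcal(X,X[k])\xrightarrow{\ \varphi_k\ }\Hom_\Ycal(G,G[k]).
\end{multline}
For $k<0$, the four summands of the group in proposition \ref{exchange} are therefore
\begin{align*}
\Hom_\Dcal(i_*Y,i_*Y[k])&\cong\Hom_\Ycal(Y,Y[k]),\\
\Hom_\Dcal(i_*Y,j_!X[k])&\cong\Hom_\Ycal(Y,G[k-1]),\\
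\Hom_\Dcal(j_*X,i_*Y[k])&\cong\Hom_\Ycal(G,Y[k]),\\
\Hom_\Dcal(j_*X,j_!X[k])&\cong\Hom_\Ycal(G,G[k-1]).
\end{align*}
The first three isomorphisms are adjunctions, and the last follows from \eqref{les} because $X$ is tilting. The first group is zero because $Y$ is tilting. The other three vanish for all $k<0$ exactly when (a), (b) and (c), respectively, hold.
\end{proof}

The same computation covers arbitrary silting objects. The resulting criterion may be compared with \cite[proposition 4.1]{LVY}, whose last condition involves $K_X$ and a right adjoint of $j_*$.

\begin{corollary}
For arbitrary silting objects $X$ and $Y$, the object $Z$ is tilting if and only if $Y$ is tilting, conditions \textup{(a)} and \textup{(b)} hold for $G=i^*j_*X$, and the map
\[
\Hom_\Xcal(X,X[k])\lra\Hom_\Ycal(G,G[k])
\]
induced by $i^*j_*$ is injective for $k=-1$ and bijective for $k<-1$.
\end{corollary}

\begin{proof}
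Neither \eqref{les} nor the first three isomorphisms above use a tilting hypothesis. By \eqref{les}, the fourth summand $\Hom_\Dcal(j_*X,j_!X[k])$ vanishes for all $k<0$ if and only if $\varphi_k$ is injective and $\varphi_{k-1}$ is surjective for all $k<0$. By naturality of the unit $\mathrm{id}_\Dcal\to i_*i^*$, the map $\varphi_k$ is the one induced by $i^*j_*$. Now apply proposition \ref{exchange}.
\end{proof}

\end{document}
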